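\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact Entropy Corrections for Schwarzschild and Reissner-Nordstr\"om Black Holes in a Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal fluctuation correction to the entropy of a black hole in an isothermal cavity was found by Akbar and Das in the Gaussian approximation, which diverges at the minimum temperature $T_c$ of the black hole. We evaluate the underlying inverse Laplace transform without approximation, for Schwarzschild and Reissner-Nordstr\"om black holes in all dimensions $d\ge4$. The density of states is strictly positive for every cavity size. Its logarithm $\cS$ obeys
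$0<\cS-[S_{BH}-\frac12\ln(2\pi CT^2)]\le-\frac12\ln(1-2/k)$, where $k=C(T/T_c-1)^2$. The lower bound holds for every stable black hole and the upper bound whenever $k>2$. We give the corrections to all orders, and show that the series diverges but is Borel summable to the exact answer. Finally, we derive one formula for $\cS$, with uniform error $O(S_{BH}^{-2/3})$, that holds on both sides of the stability limit. At $T_c$ the correction is finite, and the coefficient of $\ln S_{BH}$ is shifted by $-1/6$ for every dimension and potential. As in the earlier work, the input is the zero-loop partition function of the stable black hole.
\end{abstract}

\maketitle

\section{Introduction}

An isolated Schwarzschild black hole has specific heat $C=-8\pi M^2$ and cannot be in stable equilibrium with a heat bath. York showed that a spherical wall at finite radius $R$ cures this \cite{york}. Above a minimum wall temperature $T_c$ there are two solutions, and the larger has $C>0$. Its Euclidean action $I$ defines a partition function $Z=e^{-I}$, and hence a density of states and an entropy:
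\begin{equation}
\rho(E)=\frac1{2\pi i}\int_{\beta_0-i\infty}^{\beta_0+i\infty}Z(\beta)\,e^{\beta E}\,d\beta,\qquad \cS=\ln\rho .
\label{def}
\end{equation}
The Gaussian approximation to this integral is \cite{dmb}
\begin{equation}
\cS_1=S_{BH}-\tfrac12\ln(2\pi CT^2).
\label{gauss}
\end{equation}
Akbar and Das \cite{ad} evaluated (\ref{gauss}), without the constant $2\pi$, for Schwarzschild and Reissner-Nordstr\"om black holes in a cavity in any dimension. Their formula has no error estimate. It tends to $-\infty$ as $T\to T_c$, which they read as a breakdown of the method, and it is undefined for $C<0$.

Several other works bear on (\ref{def}). The closest is that of Braden, Whiting and York \cite{bwy}, who studied it for the four-dimensional Schwarzschild black hole. They introduced a uniformizing variable, showed that the integral is well defined, and found that recovering $Z$ from it requires energies of both signs. We use a uniformizing variable too, and claim no priority for the existence and qualitative behaviour of $\rho$ in that case. More \cite{more} set up a formal expansion beyond (\ref{gauss}) and applied it at the next order to the same black hole. Andr\'e and Lemos \cite{al} evaluated (\ref{def}) for Schwarzschild black holes in higher dimensions, in a high temperature approximation. Charge fluctuations were treated at Gaussian order, for anti-de Sitter black holes, in \cite{gm,cm}. Recently, merging saddles have been studied in the direct integral for $Z$, where the cubic term keeps the energy fluctuations at $T_c$ finite \cite{riojas}; see also \cite{ac}.

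In this article we treat (\ref{def}) exactly, for all $d\ge4$, with or without charge. The main results are the positive integral representation (\ref{exact}), the two-sided bound (\ref{bound}), the Borel summable series (\ref{series}), and the uniform formula (\ref{uniform}). The first two hold at any black hole size. To our knowledge these four results are new. The mathematical tools that we borrow are credited where they are used.

The word ``exact'' refers throughout to (\ref{def}) with $Z=e^{-I}$, which is the problem posed in \cite{ad}. Loops of matter fields and gravitons \cite{sen}, and assumptions about the level spacing \cite{gm}, give separate logarithmic terms that are not considered here.

Section~\ref{secS} deals with Schwarzschild black holes and contains the main derivations. Section~\ref{secRN} maps the charged problem exactly onto the neutral one. Section~\ref{secD} summarizes the results and their limits. We set $G=c=\hbar=k_B=1$, so that $\cS$ counts states per unit Planck energy, as in \cite{ad}.

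\section{Schwarzschild Black Hole in a Cavity: Exact Entropy}
\label{secS}

\subsection{\it Isothermal cavity}

Let $n=d-3$, $\alpha=1/n\in(0,1]$ and $x=r_+/R$, where $r_+$ is the horizon radius. With $\Omega$ the area of the unit $S^{d-2}$, define
\begin{equation}
\kappa=\frac{(d-2)\Omega R^{d-3}}{8\pi},\qquad S_R=\frac{\Omega R^{d-2}}4,\qquad \nu=2(1+\alpha)S_R ,
\end{equation}
and, with principal branches, the functions
\begin{equation}
s(w)=\frac{(1-w^2)^{1+\alpha}}{2(1+\alpha)},\qquad \sigma(w)=-s'(w)=w(1-w^2)^\alpha .
\end{equation}
In terms of the redshift factor $u=\sqrt{1-x^n}$ at the wall, the energy, entropy and action are \cite{york,al}
\begin{equation}
E=\kappa(1-u),\qquad S_{BH}=\nu s(u),\qquad I=\beta E-S_{BH}.
\label{thermo}
\end{equation}
Stationarity of $I$ gives
\begin{equation}
\beta\kappa=\nu\sigma(u),\qquad CT^2=\frac{\kappa^2}{\nu\sigma'(u)},\qquad
\sigma'(u)=(1-u^2)^{\alpha-1}\left[1-(1+2\alpha)u^2\right].
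\label{CT}
\end{equation}
The black hole is therefore stable for $0\le u<u_c$, where
\begin{equation}
u_c=\sqrt{\frac{d-3}{d-1}},\qquad b_c\equiv\sigma(u_c)=\frac{\kappa}{\nu T_c},\qquad
\gamma\equiv-\sigma''(u_c)=\frac2{u_c}\left(\frac2{d-1}\right)^{\alpha-1}.
\end{equation}
For $d=4$ one has $\kappa=R$, $\nu=4\pi R^2$, $\sigma'(u)=3x-2$ and $\gamma=2\sqrt3$.

Put $b=\beta\kappa/\nu$, and let $w(b)$ be the inverse of $\sigma$ on $(-u_c,u_c)$. The stable solution has
\begin{equation}
\ln Z=\nu\,[g(b)-b],\qquad g(b)=s(w(b))+b\,w(b),\qquad g'(b)=w(b).
\end{equation}
From now on $u=1-E/\kappa$ labels the energy at which $\rho$ is evaluated. Then (\ref{def}) becomes
\begin{equation}
\rho=\frac{\nu}{\kappa}\int_{b_0-i\infty}^{b_0+i\infty}\frac{db}{2\pi i}\,e^{\nu F(b)},\qquad
F=g(b)-bu=s(w)+\sigma(w)(w-u).
\label{rhoF}
\end{equation}
In the rest of this section $\kappa$ and $\nu$ may be any positive numbers.

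\subsection{\it Density of states}

We first continue $w(b)$ to complex temperatures. Let $w=re^{i\theta}$ with $0<\theta<\pi/2$. In the triangle with vertices $0,1,w^2$, the angle at $0$ is $2\theta$ and the angle at $1$ is $\psi=-\arg(1-w^2)$. As $r$ runs from $0$ to $\infty$, $\psi$ increases from $0$ to $\pi-2\theta$. Hence $\arg\sigma=\theta-\alpha\psi$ is positive for all $r$ if $\theta\ge\pi/(n+2)$. For smaller $\theta$ it is positive exactly when $r<r(\theta)$, where $r(\theta)$ is fixed by $\psi=n\theta$. On this curve $\sigma$ takes a real value $t(\theta)$, and the law of sines gives
\begin{equation}
r(\theta)^2=\frac{\sin n\theta}{\sin(n+2)\theta},\qquad
t(\theta)=r(\theta)\left[\frac{\sin2\theta}{\sin(n+2)\theta}\right]^\alpha,\qquad 0<\theta<\frac\pi{n+2}.
\label{curve}
\end{equation}
Both ratios of sines increase with $\theta$, because $y\cot y$ decreases on $(0,\pi)$. So $t(\theta)$ increases from $b_c$ to $\infty$.

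Let $D$ be the region bounded by this curve, the segment $[0,u_c]$ and the positive imaginary axis. The function $\sigma$ maps $D$ into the first quadrant. It maps $\partial D$ one-to-one onto the boundary of the quadrant, with $\infty\mapsto\infty$. By the argument principle it is a conformal bijection. Reflecting in the two axes, we find that $w(b)$ is odd and analytic off the real cuts $|b|\ge b_c$, is continuous up to each side of the cuts, and preserves each quadrant.

For large $w$ in the upper half plane, $\sigma\simeq i(-iw)^{1+2\alpha}$. Inverting and integrating gives, uniformly for $\Im b\ge0$,
\begin{equation}
w=i(-ib)^{\lambda-1}[1+o(1)],\qquad g=-\lambda^{-1}(-ib)^\lambda[1+o(1)],\qquad \lambda=\frac{2(d-2)}{d-1}\in(1,2).
\label{large}
\end{equation}
Cauchy's formula therefore applies to $w(b)/b$. It yields
\begin{equation}
w(b)=\int_{|t|>b_c}m(t)\left[\frac1{t-b}-\frac1t\right]dt,\qquad
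g(b)=g(0)-\int_{b_c}^\infty m(t)\ln\left(1-\frac{b^2}{t^2}\right)dt ,
\label{spec}
\end{equation}
where $m$ is even and $m(t(\theta))=r(\theta)\sin\theta/\pi>0$. The function $w(b)/b$ generates Fuss-Catalan numbers, and such positive representations are known in that context \cite{mlot,lp}.

By (\ref{large}), the integral (\ref{rhoF}) converges absolutely and is independent of $b_0\in(-b_c,b_c)$. Take $b_0=0$ and $b=iY$. By (\ref{spec}), $\nu[g(0)-g(iY)]$ is a Bernstein function of $Y^2$ which vanishes at $0$ and tends to infinity. Bernstein's theorem then gives $e^{\nu g(iY)}=e^{\nu g(0)}\langle e^{-Y^2V}\rangle$ for some random variable $V>0$, whose law is a generalized gamma convolution \cite{bond}. Thus
\begin{equation}
\rho=\frac\nu\kappa\,e^{\nu s(0)}\left\langle\frac{e^{-\nu^2u^2/4V}}{\sqrt{4\pi V}}\right\rangle>0 .
\label{mix}
\end{equation}
So $\cS$ is real at every energy and cavity size, and it increases strictly with $E$ for $E<\kappa$. A characteristic function that is analytic in a strip is represented there by its defining integral. Hence
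\begin{equation}
Z(\beta)=\int_{-\infty}^\infty\rho\,e^{-\beta E}dE\quad(|\beta|<1/T_c),\qquad \int_{-\infty}^\infty\rho\,dE=e^{\nu s(0)} .
\label{total}
\end{equation}
The negative energies are those noted in \cite{bwy}.

A more useful form follows from the global path of steepest descent, as in Zolotarev's treatment of stable laws \cite{zol}. Fix $u\ge0$ and set $b_*=\sigma(\min(u,u_c))$ and $F_*=F(b_*)$. Then
\begin{equation}
\nu F_*=\begin{cases}S_{BH},&u\le u_c,\\ S_{\rm tan},&u\ge u_c,\end{cases}\qquad
S_{\rm tan}\equiv\nu\,[s(u_c)+b_c(u_c-u)].
\end{equation}
Here $S_{\rm tan}$ is the tangent to the curve $S_{BH}(E)$ at the stability limit.

Write $b=X+iY$ and $w=w_1+iw_2$, with $Y>0$. At fixed $Y$, $\Im F$ increases strictly with $X$, since $\partial_X\Im F=w_2>0$. At $X=0$ it equals $-uY\le0$. For $X>b_c$ we have $\Im g(X+iY)\ge\Im g(X+i0)=\pi\int_{b_c}^Xm\,dt$, because $\partial_Y\Im g=w_1\ge0$, and this tends to infinity with $X$. So $\Im F=0$ has a unique solution $X(Y)\ge0$, which is real analytic in $Y$.

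As $Y\to0$, $\Im F/Y\to w(X)-u$ for $0\le X<b_c$, while $\Im F$ has a positive limit for $X>b_c$. Hence $X(Y)\to b_*$. Along the path put $\xi=F_*-F$. Since $dF=(w-u)\,db$ is real there,
\begin{equation}
\frac{dX}{dY}=\frac{u-w_1}{w_2},\qquad \frac{d\xi}{dY}=\frac{|w-u|^2}{w_2}>0 .
\label{ode}
\end{equation}
As $Y\to\infty$, (\ref{large}) and $\lambda<2$ force $X/Y\to0$, and so $\xi\sim Y^\lambda/\lambda$. On the horizontal segment joining the path to the line $X=b_0$ we likewise have $\Re F\sim-Y^\lambda/\lambda$.

The contour in (\ref{rhoF}) can therefore be moved onto the path and its mirror image. This gives $\rho=(\nu/\pi\kappa)e^{\nu F_*}\int_0^\infty e^{-\nu\xi}dY$. Integrating by parts,
\begin{equation}
\boxed{\;\cS=\nu F_*+\ln\left[\frac{\nu^2}{\pi\kappa}\int_0^\infty e^{-\nu\xi}\,Y(\xi)\,d\xi\right].\;}
\label{exact}
\end{equation}
The function $Y(\xi)$ is positive, increasing and independent of $\nu$. It satisfies $Y\le{\rm const}\,(1+\xi)$ uniformly for $0\le u\le1$. The Gaussian value (\ref{gauss}) is obtained if $Y(\xi)$ is replaced by $\sqrt{2\sigma'(u)\xi}$.

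\subsection{\it Logarithmic correction}

We now bound the error of (\ref{gauss}) from both sides, for $0\le u<u_c$ and any $\nu>0$.

For the lower bound we need three properties of $\sigma'$. If $\alpha<1$, Cauchy's formula in the variable $w^2$, applied to $\sigma'=(1+2\alpha)(1-w^2)^\alpha-2\alpha(1-w^2)^{\alpha-1}$, gives
\begin{equation}
\sigma'(w)=1-\int_1^\infty\mu(t)\left[\frac1{t-w^2}-\frac1t\right]dt,\qquad
\mu(t)=\frac{\sin\pi\alpha}\pi\left[(1+2\alpha)(t-1)^\alpha+2\alpha(t-1)^{\alpha-1}\right]>0 .
\end{equation}
Let $w=w_1+iy$ with $w_1\ge0$ and $y>0$. If $w_1<1$, then $|t-w^2|=|\sqrt t-w||\sqrt t+w|>t-w_1^2$. It follows that:
\begin{itemize}
\item[(i)] $\Im\sigma'(w)\le0$;
\item[(ii)] if $w_1<1$, then $\Re\sigma'(w)>\sigma'(w_1)$ and $-\Im\sigma'(w)\le y|\sigma''(w_1)|$;
\item[(iii)] $\sigma'$ is decreasing and concave on $[0,1)$.
\end{itemize}
If $\alpha=1$, then $\sigma'=1-3w^2$ and all three are immediate.

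Take a point $w=w_1+iw_2$ on the path, and define $J(y)=\Im s(w_1+iy)+y\Re\sigma(w_1+iy)$. The condition $\Im F=0$ reads
\begin{equation}
(u-w_1)\,Y=J(w_2),\qquad\text{and}\qquad J'(y)=-y\,\Im\sigma'(w_1+iy)\ge0 .
\end{equation}
The initial value $J(0^+)$ vanishes for $w_1\le1$. For $w_1>1$ it is a positive multiple of $\sin\pi\alpha\ge0$. So $\delta\equiv u-w_1\ge0$, which in turn gives $w_1<1$ and $J(0^+)=0$.

Let $h=Y/w_2$, which is the mean of $\Re\sigma'(w_1+iy)$ over $0<y<w_2$. By (ii) and (iii),
\begin{equation}
h>\sigma'(w_1)\ge\sigma'(u)+\delta|\sigma''(w_1)|,\qquad \delta\,h\,w_2=J(w_2)\le\tfrac13|\sigma''(w_1)|\,w_2^3 .
\end{equation}
Combining these,
\begin{equation}
\sigma'(u)\frac{|w-u|^2}{w_2^2}\le\sigma'(u)+\frac{h\delta^2}{w_2^2}\le\sigma'(u)+\tfrac13\delta|\sigma''(w_1)|<h .
\end{equation}
By (\ref{ode}) this says $d\xi/dY<Y/\sigma'(u)$. Hence $Y(\xi)>\sqrt{2\sigma'(u)\xi}$ for all $\xi>0$, and (\ref{exact}) gives $\cS>\cS_1$.

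For the upper bound, take $b_0=b_*$ in (\ref{rhoF}) and define
\begin{equation}
\ell=b_c-b_*,\qquad k=\nu\ell^2w'(b_*)=\frac{\nu\ell^2}{\sigma'(u)}=C\left(\frac T{T_c}-1\right)^2 .
\end{equation}
On the support of $m$ we have $|t-b_*|\ge\ell$. Concavity of the logarithm and (\ref{spec}) then give
\begin{equation}
\nu\Re[F_*-F(b_*+iY)]=\frac\nu2\int m(t)\ln\left[1+\frac{Y^2}{(t-b_*)^2}\right]dt
\ge\frac k2\ln\left(1+\frac{Y^2}{\ell^2}\right),
\end{equation}
where we used $\int m(t)(t-b_*)^{-2}dt=w'(b_*)$. Integrating over $Y$ and dividing by the Gaussian integral $\ell\sqrt{2\pi/k}$, we get
\begin{equation}
e^{\cS-\cS_1}\le\sqrt{\frac k2}\;\frac{\Gamma(\frac{k-1}2)}{\Gamma(\frac k2)}\le\sqrt{\frac k{k-2}}\qquad(k>2).
\end{equation}
The last step is the log-convexity inequality $\Gamma(\frac{k-1}2)^2\le\Gamma(\frac k2-1)\Gamma(\frac k2)$. Altogether,
\begin{equation}
\boxed{\;0<\cS-\left[S_{BH}-\tfrac12\ln(2\pi CT^2)\right]\le-\tfrac12\ln\left(1-\frac2k\right),\;}
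\label{bound}
\end{equation}
with the right-hand inequality valid for $k>2$. The Gaussian formula thus always underestimates the entropy. Its error is at most $1/(k-2)$, which involves only the specific heat and the ratio $T/T_c$.

\subsection{\it Higher order corrections}

For $0\le u<u_c$ define
\begin{equation}
\varphi(w)=\frac{2\,[s(w)+\sigma(w)(w-u)-s(u)]}{(w-u)^2},\qquad \tau=(w-u)\sqrt{\varphi(w)} .
\end{equation}
Then $\varphi(u)=\sigma'(u)>0$ and $F-F_*=\tau^2/2$. Lagrange inversion gives the convergent expansion
\begin{equation}
b=b_*+\sum_{l\ge1}B_l\tau^l,\qquad B_l=\frac1{l!}\,\partial_w^{\,l-1}\left[\sigma'\varphi^{-l/2}\right]_{w=u}.
\end{equation}
On the path $\tau=i\sqrt{2\xi}$, so for small $\xi$
\begin{equation}
Y(\xi)=\sum_{j\ge0}(-1)^jB_{2j+1}(2\xi)^{j+1/2}.
\label{borel}
\end{equation}
Watson's lemma, applied to (\ref{exact}), now gives the following expansion as $\nu\to\infty$, uniformly on compact subsets of $[0,u_c)$:
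\begin{equation}
\boxed{\;e^{\cS-\cS_1}\sim\sum_{j\ge0}\frac{c_j}{\nu^j},\qquad
c_j=\frac{(-1)^j}{2^jj!\sqrt{\sigma'(u)}}\;\partial_w^{2j}\left[\sigma'\varphi^{-j-1/2}\right]_{w=u}.\;}
\label{series}
\end{equation}
Here $c_j=(-1)^j(2j+1)!!\,B_{2j+1}/B_1$. Up to normalization, (\ref{borel}) is the Borel transform of (\ref{series}), with weights $1/\Gamma(j+\frac32)$. It converges near $\xi=0$, continues analytically along the whole positive axis by (\ref{ode}), and grows at most linearly. So the series is Borel summable for every $\nu>0$, and its sum is the exact answer (\ref{exact}).

The series itself diverges for every $\nu$. To see this, follow $b(\tau)$ along the real interval $(-\tau_-,\tau_+)$, where $\tau_\pm^2/2=F(\pm b_c)-F_*$. It is analytic there, with $db/d\tau=\tau/(w-u)$. Its second derivative is unbounded as $\tau\to\tau_+$, because $w'(b)\to\infty$. If $u>0$, then $\tau_->\tau_+$, so $b(-\tau)$ is regular at $\tau_+$. If $u=0$, then $b(\tau)$ is odd. In both cases the odd part of $b(\tau)$ is singular at $\tau_+$. Thus (\ref{borel}) has a finite radius of convergence, and $\limsup_j|c_j/j!|^{1/j}>0$.

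The first coefficient is
\begin{equation}
c_1=\frac{\sigma''(u)^2}{6\sigma'(u)^3}-\frac{\sigma'''(u)}{8\sigma'(u)^2}>0 .
\end{equation}
Near $u_c$ one finds $c_1/\nu\simeq1/(24k)$, so (\ref{bound}) has the right dependence on $k$. In four dimensions,
\begin{equation}
\cS=S_{BH}+\tfrac12\ln\left[2(3x-2)\right]+\frac{3(6-5x)}{16\pi R^2(3x-2)^3}+O(R^{-4}).
\label{four}
\end{equation}
The third term differs from the one printed in Eq.~(63) of the arXiv version of \cite{more}. That term is negative for $x<8/9$, which (\ref{bound}) excludes.

\subsection{\it The minimum temperature}

The expansion (\ref{series}) fails when $|u-u_c|\lesssim\nu^{-1/3}$. We now derive a formula that covers this region and both sides of it. For $0\le u<1$ let $\eta$ be the real number given by
\begin{equation}
\tfrac43\,\nu\eta^3=S_{\rm tan}-S_{BH}.
\end{equation}
The right side vanishes at $u_c$ and has derivative $\nu[\sigma(u)-b_c]\le0$. So $\eta>0$ for stable black holes and $\eta<0$ for unstable ones. Define
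\begin{equation}
\cA(v)=2e^{-2v^3/3}\left[v\Ai(v^2)-\Ai'(v^2)\right],\qquad
a(u)=\begin{cases}\sqrt{\sigma'(u)/8\eta},&u<u_c,\\ \gamma^{1/3}/2,&u=u_c,\\ \sqrt{8/\gamma}\;|\eta/(u-u_c)|^{5/2},&u>u_c.\end{cases}
\end{equation}
The function $\cA$ is the ``map-Airy'' density, which also describes merging saddles in combinatorics \cite{bfss}. We shall show that, for each $u_1<1$ and uniformly in $0\le u\le u_1$,
\begin{equation}
\boxed{\;\cS=S_{\rm tan}+\ln\left[\frac{a(u)\,\nu^{1/3}}\kappa\,\cA(\nu^{1/3}\eta)\right]+O(\nu^{-2/3}).\;}
\label{uniform}
\end{equation}

{\it Away from $u_c$.} The standard expansions of $\Ai$ and $\Ai'$ give, with relative error $O(|v|^{-3})$,
\begin{equation}
\cA(v)\simeq2\sqrt{v/\pi}\;e^{-4v^3/3}\quad(v\to+\infty),\qquad \cA(v)\simeq\frac{|v|^{-5/2}}{4\sqrt\pi}\quad(v\to-\infty).
\label{Aas}
\end{equation}
For $u\le u_c-\epsilon$, (\ref{uniform}) therefore agrees with (\ref{series}) up to $O(1/\nu)$.

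For $u\ge u_c+\epsilon$ the path starts at $w=u_c$. Since $F_w=\sigma'(w)(w-u)$,
\begin{equation}
F-F_*=-(u-u_c)(b-b_c)-\tfrac13\gamma(w-u_c)^3+O\big((w-u_c)^4\big).
\end{equation}
Again put $F-F_*=\tau^2/2$. Then $w-u_c=\tau/\sqrt{\gamma(u-u_c)}+\cdots$ is a real power series in $\tau$. Setting $\tau=i\sqrt{2\xi}$ and taking imaginary parts, we find $Y=\frac13\gamma^{-1/2}(u-u_c)^{-5/2}(2\xi)^{3/2}[1+O(\xi)]$. Watson's lemma gives
\begin{equation}
\cS=S_{\rm tan}-\tfrac12\ln\left[2\pi\gamma\nu\kappa^2(u-u_c)^5\right]+O(1/\nu),
\label{beyond}
\end{equation}
which again agrees with (\ref{uniform}) by (\ref{Aas}).

{\it Near $u_c$.} We use the cubic normal form of \cite{cfu}, in the general version due to Levinson \cite{lev}. It states that an analytic $F(w;u)$ with $F_w=F_{ww}=0\ne F_{www}$ at a point can be written locally as $t^3/3-\zeta(u)t+A(u)$. The new coordinate $t(w;u)$ and the functions $\zeta$, $A$ are analytic, and can be chosen real when $F$ is real.

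In our case the critical points are $w=u$ and $w=u_c$. Comparing critical values shows that they go to $t=\eta$ and $t=-\eta$, and that $\zeta=\eta^2$. With $z=t+\eta$,
\begin{equation}
f\equiv F-S_{\rm tan}/\nu=\tfrac13z^3-\eta z^2 ,
\end{equation}
and $z\simeq-\gamma^{1/3}(w-u_c)$ when $u=u_c$. Weierstrass division by $\frac13z^3-\eta z^2-f$ gives $b=\sigma(w)=A_0+A_1z+A_2z^2$, where the $A_i$ are real analytic functions of $(f,u)$. Both $db/dz$ and $df/dz$ vanish at $z=0$, so $A_1=fB(f,u)$ with $B$ analytic. Also $A_2(0,u_c)=-\gamma^{1/3}/2$.

On the path write $z=p-iy$ with $y>0$. The branch of $\Im f=0$ along which $f$ decreases from the starting point is
\begin{equation}
y^2=3p(p-2\eta),\qquad p\ge p_0\equiv\max(2\eta,0),\qquad f=-\tfrac23\,p\,(2p-3\eta)^2 .
\end{equation}
Since $f$ is real on it,
\begin{equation}
Y=Y_0\,\Psi,\qquad Y_0=\Im(-z^2)=2py,\qquad \Psi=-A_2+\tfrac13B\,(2p-3\eta)^2 .
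\end{equation}
Let $P=p+|\eta|$ and $P_0=p_0+|\eta|$, and let $\asymp$ denote equality up to constant factors. We have $\partial_p\Psi=O(P)$ and $d\xi/dp=2(2p-3\eta)(2p-\eta)\asymp P^2$. Hence $\xi\asymp P^3-P_0^3$, and
\begin{equation}
|\Psi(p)-\Psi(p_0)|=O(P^2-P_0^2)=O\big((P^3-P_0^3)^{2/3}\big)=O(\xi^{2/3}).
\end{equation}
Put $\tilde a(u)=\Psi(p_0)$, which is continuous and equals $\gamma^{1/3}/2$ at $u_c$. Then $Y=\tilde a\,Y_0\,[1+O(\xi^{2/3})]$, uniformly for $u$ near $u_c$ and $\xi$ below a fixed $\xi_0$.

The same estimates give $p-p_0\asymp\xi/P^2$ and $P^3\asymp\xi+|\eta|^3$. Therefore
\begin{equation}
Y_0\asymp\xi^{1/2}(\xi+\eta^3)^{1/6}\quad(\eta\ge0),\qquad Y_0\asymp\xi^{3/2}(\xi+|\eta|^3)^{-5/6}\quad(\eta\le0).
\end{equation}
In either case $Y_0(\xi)/Y_0(1/\nu)$ lies between constant multiples of the smaller and the larger of $(\nu\xi)^{1/2}$ and $(\nu\xi)^{3/2}$. So the term $O(\xi^{2/3})$ changes the integral in (\ref{exact}) by a relative amount $O(\nu^{-2/3})$. The range $\xi>\xi_0$ is exponentially small, whereas the integral is at least of order $\nu^{-5/2}$.

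It remains to integrate $Y_0$. Reversing the steps that led to (\ref{exact}), and using Airy's integral,
\begin{equation}
\frac{\nu^2}\pi e^{\nu f(p_0)}\int_0^\infty e^{-\nu\xi}Y_0\,d\xi
=\frac\nu{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}2z\,e^{\nu(z^3/3-\eta z^2)}dz=\nu^{1/3}\cA(\nu^{1/3}\eta).
\end{equation}
This proves (\ref{uniform}) near $u_c$, with $\tilde a$ in place of $a$. Letting $\nu\to\infty$ at fixed $u\ne u_c$, and comparing with the first step, shows that $\tilde a=a$. The proof is complete.

At the minimum temperature, $\cA(0)=2/[3^{1/3}\Gamma(\frac13)]$, and so
\begin{equation}
\cS=S_{BH}+\ln\frac{(\gamma\nu/3)^{1/3}}{\kappa\,\Gamma(\frac13)}+O(\nu^{-2/3}).
\label{crit}
\end{equation}
In four dimensions this is
\begin{equation}
\cS=S_{BH}-\frac16\ln S_{BH}+\frac16\ln\frac{256\pi^3}{27}-\ln\Gamma(\tfrac13)+O(S_{BH}^{-2/3}).
\end{equation}
The divergence found in \cite{ad} is thus an artefact of the Gaussian approximation.

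\section{Reissner-Nordstr\"om Black Holes}
\label{secRN}

For charged black holes the wall is also held at a fixed potential. The reduced action was found in \cite{bbwy} for $d=4$ and in \cite{fl} for all $d$. In their dimensionless variables it is
\begin{equation}
I=\beta\kappa\left[1-\sqrt{(1-x^n)(1-q^2/x^n)}-\Phi q\right]-S_R\,x^{n+1}.
\end{equation}
Here $q^2=(r_+r_-/R^2)^n$, and the potential $\Phi$ is normalized so that $|\Phi|=1$ at extremality. For $d=4$, $q=Q/R$ and $\Phi$ is the usual redshifted potential.

The quantity conjugate to $\beta$ at fixed $\Phi$ is $H=E-\kappa\Phi q$, and its variance is $C_{\Phi,R}T^2$. The formula of \cite{ad}, which uses $C_{\Phi,R}$, is therefore the Gaussian approximation to (\ref{def}) with $H$ in place of $E$. This is the density that we evaluate.

Put $q=x^{n/2}\sin\chi$. The square bracket becomes $1-\sqrt{1-x^n}\cos\chi-\Phi x^{n/2}\sin\chi$. Its minimum over $\chi$ is $1-u$, where now
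\begin{equation}
u=\sqrt{1-(1-\Phi^2)x^n}.
\end{equation}
Consequently
\begin{equation}
H=\kappa(1-u),\qquad S_{BH}=\nu s(u),\qquad I=\beta H-S_{BH},\qquad
\nu=\frac{2(1+\alpha)S_R}{(1-\Phi^2)^{1+\alpha}} .
\label{map}
\end{equation}
These are the relations (\ref{thermo}) with a rescaled $\nu$.

The horizon lies inside the wall when $u>|\Phi|$. Stable black holes thus fill the range $|\Phi|<u<u_c$, in agreement with the condition $\Phi^2<(d-3)/(d-1)$ of \cite{fl}. On the corresponding interval of $\beta$ the function $Z$ is that of Section~\ref{secS}, and its analytic continuation is unique. Hence (\ref{mix}), (\ref{exact}), (\ref{bound}), (\ref{series}) and (\ref{uniform}) all hold for charged black holes, with $u$ and $\nu$ as above and $C=C_{\Phi,R}$. The error estimates are uniform in $\Phi$, which enters only through $\nu$.

\subsection{\it Four dimensions}

Here
\begin{equation}
u^2=\frac{x(1-x)}{x-q^2},\qquad \nu=\frac{4\pi R^2}{(1-\Phi^2)^2},\qquad T_c=\frac{\sqrt{27}\,(1-\Phi^2)^2}{8\pi R}.
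\end{equation}
Equation (\ref{CT}) gives $C_{\Phi,R}=4\pi R^2x^3(1-x)/(3x^2-2x-q^2)$, as in \cite{ad}. For a stable black hole, (\ref{series}) gives
\begin{equation}
\cS=S_{BH}+\frac12\ln\frac{2(1-3u^2)}{(1-\Phi^2)^2}+\frac{3(1-\Phi^2)^2(1+5u^2)}{16\pi R^2(1-3u^2)^3}+O(R^{-4}),
\end{equation}
which reduces to (\ref{four}) at $\Phi=0$. At the stability limit $3x^2-2x-q^2=0$, (\ref{crit}) gives
\begin{equation}
\cS=S_{BH}+\frac13\ln\frac{8\pi}{\sqrt3\,R\,(1-\Phi^2)^2}-\ln\Gamma(\tfrac13)+O(R^{-4/3}).
\end{equation}

\subsection{\it Higher dimensions}

Let $R\to\infty$ at fixed $x$ and $\Phi$, so that $\nu\propto S_{BH}\propto R^{d-2}$ and $\kappa\propto R^{d-3}$. Equations (\ref{series}), (\ref{crit}) and (\ref{beyond}) give
\begin{equation}
\cS=\begin{cases}
S_{BH}-\dfrac{d-4}{2(d-2)}\ln S_{BH}+O(1),&u<u_c,\\[2mm]
S_{BH}-\left[\dfrac{d-4}{2(d-2)}+\dfrac16\right]\ln S_{BH}+O(1),&u=u_c,\\[2mm]
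S_{\rm tan}-\left[\dfrac{d-4}{2(d-2)}+1\right]\ln S_{BH}+O(1),&u>u_c.
\end{cases}
\end{equation}
The shifts $1/6$ and $1$ are independent of $d$ and $\Phi$. They are also independent of the energy window used to make $\rho$ dimensionless, provided that the same window is used in all three cases.

One might ask for a finer density, resolved in both $E$ and $q$. No positive one reproduces $e^{-I}$ exactly. Suppose that a positive measure on the $(E,q)$ plane had Laplace transform $Z(\beta,\Phi)$ throughout the stable region. For each $\Phi$, its image under $H=E-\kappa\Phi q$ would have the same two-sided Laplace transform as $\rho\,dH$ on an open interval of $\beta$. The two measures would then coincide. By (\ref{total}) and (\ref{map}), the total mass would be $\exp[S_R(1-\Phi^2)^{-1-\alpha}]$. This is impossible, since the total mass cannot depend on $\Phi$.

\section{Discussions}
\label{secD}

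We have evaluated the thermal fluctuation correction to the entropy of a Schwarzschild or Reissner-Nordstr\"om black hole in a cavity exactly, in every dimension $d\ge4$. The zero-loop partition function is the transform of a positive density. The Gaussian result of \cite{ad} is a strict lower bound on the logarithm of that density, and it is accurate once $C(T/T_c-1)^2$ is large. The remaining corrections form a divergent series whose Borel sum is the full answer. At the minimum temperature the correction is finite and only logarithmic in the area.

Beyond the stability limit the entropy follows $S_{\rm tan}$, which lies below $S_{BH}$ by an amount proportional to the area. The partition function of the stable branch therefore does not count the states of the small black holes, although its inverse transform is well defined at their energies.

All these statements concern $Z=e^{-I}$ for the stable solution alone. They leave out hot flat space, which has the lower free energy just above $T_c$, and they leave out one-loop determinants. The weight at negative energy, the dependence of the total weight on $\Phi$, and the absence of a joint density in $E$ and $q$ all show the limits of that approximation. It would be worthwhile to see how a one-loop prefactor modifies (\ref{uniform}). It also remains open whether the positive representation (\ref{spec}), on which our bounds rest, has an analogue for rotating or anti-de Sitter black holes.

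\begin{thebibliography}{99}
\bibitem{york} J. W. York, Phys. Rev. D {\bf 33}, 2092 (1986).
\bibitem{dmb} S. Das, P. Majumdar and R. K. Bhaduri, Class. Quantum Grav. {\bf 19}, 2355 (2002), hep-th/0111001.
\bibitem{ad} M. M. Akbar and S. Das, Class. Quantum Grav. {\bf 21}, 1383 (2004), hep-th/0304076.
\bibitem{bwy} H. W. Braden, B. F. Whiting and J. W. York, Phys. Rev. D {\bf 36}, 3614 (1987).
\bibitem{more} S. S. More, {\it Higher order corrections to black hole entropy}, gr-qc/0410071.
\bibitem{al} R. Andr\'e and J. P. S. Lemos, arXiv:2006.10050 and arXiv:2101.11010.
\bibitem{gm} G. Gour and A. J. M. Medved, Class. Quantum Grav. {\bf 20}, 3307 (2003), gr-qc/0305018.
\bibitem{cm} A. Chatterjee and P. Majumdar, {\it Mass and charge fluctuations and black hole entropy}, gr-qc/0409097.
\bibitem{riojas} M. Riojas, {\it As cold as a black hole: extended photon spheres}, arXiv:2606.30798.
\bibitem{ac} A. Anand and P. Cheng, {\it Saddle-order universality in ensemble-averaged black hole thermodynamics}, arXiv:2609.24344.
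\bibitem{sen} A. Sen, JHEP {\bf 04}, 156 (2013).
\bibitem{mlot} W. M{\l}otkowski, Documenta Math. {\bf 15}, 939 (2010).
\bibitem{lp} J.-G. Liu and R. L. Pego, {\it On generating functions of Hausdorff moment sequences}, arXiv:1401.8052.
\bibitem{bond} L. Bondesson, {\it Generalized Gamma Convolutions and Related Classes of Distributions and Densities} (Springer, 1992).
\bibitem{zol} V. M. Zolotarev, {\it One-dimensional Stable Distributions} (American Mathematical Society, 1986).
\bibitem{bfss} C. Banderier, P. Flajolet, G. Schaeffer and M. Soria, Random Struct. Algorithms {\bf 19}, 194 (2001).
\bibitem{cfu} C. Chester, B. Friedman and F. Ursell, Proc. Camb. Phil. Soc. {\bf 53}, 599 (1957).
\bibitem{lev} N. Levinson, Duke Math. J. {\bf 28}, 345 (1961).
\bibitem{bbwy} H. W. Braden, J. D. Brown, B. F. Whiting and J. W. York, Phys. Rev. D {\bf 42}, 3376 (1990).
\bibitem{fl} T. V. Fernandes and J. P. S. Lemos, {\it Grand canonical ensemble of a $d$-dimensional Reissner-Nordstr\"om black hole in a cavity}, arXiv:2309.12388.
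\end{thebibliography}

\end{document}
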